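\documentclass[12pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,mathrsfs,enumerate}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\mathrm d}
\newcommand{\OO}{\mathscr O}
\newcommand{\cA}{\mathscr A}
\newcommand{\cG}{\mathscr G}
\newcommand{\one}{\mathbf 1}
\DeclareMathOperator{\Tr}{Tr}
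\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Arg}{Arg}
\DeclareMathOperator{\dist}{dist}

\title[A two-term magnetic Weyl law in three dimensions]{A two-term Weyl law for the Neumann Laplacian with variable magnetic field in three dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We count the eigenvalues below $\lambda h$ of the semiclassical Neumann magnetic Laplacian on a smooth bounded domain of $\R^3$. The field is variable and has one positive component, and any number of Landau levels may lie below $\lambda$. At every regular energy we prove a Weyl law with remainder $\OO(h^{-1})$. Under a non-periodicity condition on the motion along the field lines, we obtain the second term. It is the boundary integral of a spectral shift function of the Lu--Pan operator. The condition holds for constant and nearly constant fields in uniformly convex domains.
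\end{abstract}

\maketitle

\section{Motivation and main result}

\subsection{The operator}
Let $\Omega\subset\R^3$ be a smooth bounded domain with outer unit normal $\mathbf n$. Given a smooth vector potential $\mathbf A$, set $\mathbf B=\nabla\times\mathbf A$ and $b=\|\mathbf B\|$. We denote by $\mathscr L_h$ the selfadjoint operator defined by the form $\int_\Omega|(-ih\nabla-\mathbf A)\psi|^2\dd x$ on $H^1(\Omega)$, and by $\lambda_n(h)$ its eigenvalues.

\begin{assumption}\label{as}
The potential $\mathbf A$ extends smoothly to $\R^3$, with $\mathbf B$ bounded and $\inf B_3>0$.
\end{assumption}

This assumption is in force throughout. The lowest eigenvalues are of order $h$. We study all the eigenvalues of this order at once, through
\[N_h(\lambda)=\#\{n:\lambda_n(h)\leq\lambda h\}\,.\]
The Landau levels in the bulk contribute $h^{-3/2}W_0(\lambda)$ to this number, where
\[W_0(\lambda)=\frac1{2\pi^2}\sum_{j\geq1}\int_\Omega b\,\big(\lambda-(2j-1)b\big)_+^{1/2}\dd x\,.\]

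\subsection{The half-space model}
For $x\in\partial\Omega$, define $\theta(x)\in[0,\frac\pi2]$ by $|\mathbf B\cdot\mathbf n|=b\sin\theta$. For $\theta>0$, the constant field problem on a half-space reduces to the Lu--Pan operator \cite{LP}
\[\mathcal L_\theta=D_s^2+D_t^2+(t\cos\theta-s\sin\theta)^2\,,\]
on the half-plane $\{t>0\}$ with the Neumann condition. Let $\tilde{\mathcal L}_\theta$ be the same expression on $\R^2$. We define the renormalized counting function $\mathfrak n(\theta,\cdot)$, which vanishes on the negative axis, by
\begin{equation}\label{eq.n}
\Tr\big(F(\mathcal L_\theta)-\one_{t>0}F(\tilde{\mathcal L}_\theta)\one_{t>0}\big)=-\int F'(E)\,\mathfrak n(\theta,E)\dd E\,,\qquad F\in C_c^\infty(\R)\,.
\end{equation}
For $E<1$, it is the number of eigenvalues of $\mathcal L_\theta$ below $E$. In general it is the spectral shift function of the pair $(\mathcal L_\theta,\mathcal L_{\pi/2})$ plus $\frac14\#\{j:2j-1<E\}$. When $\mathbf B\cdot\mathbf n\neq0$ almost everywhere, the formula
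\[W_1(E)=\frac1{2\pi}\int_{\partial\Omega}|\mathbf B\cdot\mathbf n|\ \mathfrak n\Big(\theta(x),\frac E{b(x)}\Big)\dd S(x)\]
defines a locally integrable function. These facts are checked in Section \ref{sec.trace}. One-sided limits of $W_1$ are understood as essential limits.

\subsection{Motion along the field lines}
Each field line crosses the plane $\{x_3=0\}$ once, so the lines are labelled by a point $y\in\R^2$. Let $s$ be the arclength along them.

\begin{definition}
An energy $\lambda>0$ is \emph{regular} if each number $\lambda/(2j-1)$, $j\geq 1$, is a regular value of $b$ on $\overline\Omega$ and of $b|_{\partial\Omega}$.
\end{definition}

By Sard's theorem, the regular energies form an open set of full measure. Fix one of them. A line is \emph{good} if it meets $\partial\Omega$ and the surfaces $\{(2j-1)b=\lambda\}\cap\overline\Omega$ transversally, and avoids their intersections. By Sard's theorem again, the good lines form an open set of full measure.

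On a good line, we call \emph{walls} the points of $\partial\Omega$, and \emph{chords} the components of the intersection with $\Omega$. A \emph{bond} of a chord is a pair $e=(j,I)$, where $I$ is a component of the part of the chord on which $(2j-1)b<\lambda$. Its action is
\[S_e(y)=\int_I\big(\lambda-(2j-1)b\big)^{1/2}\dd s\,.\]
A particle in the $j$-th Landau level runs along $I$. At an end of $I$, it either turns back at a magnetic mirror, or hits a wall and leaves it in any available Landau level. The gradient of the total action of a closed path measures the drift across the field lines.

\begin{definition}\label{def.np}
A regular energy is \emph{non-periodic} if, for almost every good line $y$ and each of its chords,
\[\sum_e n_e\nabla S_e(y)\neq0\]
for all integers $n_e\geq0$, not all zero, indexed by the bonds of this chord.
\end{definition}

\subsection{Context, known results and main theorem}
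Much is known on the bottom of the spectrum. Lu and Pan \cite{LP} found the first term of $\lambda_1(h)$, and Helffer and Morame \cite{HM} the second one for a constant field. For fixed $n$, the eigenvalue $\lambda_n(h)$ has been expanded for wells in the interior \cite{HKRVN} and for constant fields \cite{HR}. Aafarani, Abou Alfa, H\'erau and Raymond \cite{AAHR} treated boundary wells of a variable field, and their work is our starting point. In all these results the eigenfunctions concentrate at a point or on a curve, and the field lines play no global role.

Less is known about the rest of the spectrum of order $h$. The volume term $W_0$ goes back to Colin de Verdi\`ere \cite{CdV} and Tamura \cite{Ta}. Below $\min b$ it vanishes, and the surface states have been counted by Nasrallah \cite{Na}. In two dimensions, edge states are counted in \cite{Fr}, and \cite{CFFH} gives two-term asymptotics for smooth traces and in the gaps between Landau levels. Such boundary corrections are the subject of surface diamagnetism \cite{Ku}. Sharp remainder estimates in strong fields are developed in \cite{Iv19}, away from the boundary and, in two dimensions, near it.

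In three dimensions there is no gap above $\min b$. The surface states are then mixed with $h^{-3/2}$ bulk states, which travel from wall to wall. To our knowledge, neither the second term of $N_h$ nor its order of magnitude had been obtained in this regime. Our main result provides both. It is the counterpart, at the scale of the Landau levels, of the theorems of Duistermaat--Guillemin \cite{DG} and Ivrii \cite{Iv80}.

\begin{theorem}\label{thm.main}
Let $\lambda$ be a regular energy.
\begin{enumerate}[\rm(i)]
\item We have $N_h(E)=h^{-3/2}W_0(E)+\OO(h^{-1})$, uniformly for $E$ near $\lambda$.
\item Suppose that $\mathbf B\cdot\mathbf n\neq0$ almost everywhere on $\partial\Omega$. Then $W_1$ has one-sided limits $W_1(\lambda^-)\leq W_1(\lambda^+)$. If moreover $\lambda$ is non-periodic, all the limit points of $h\big(N_h(\lambda)-h^{-3/2}W_0(\lambda)\big)$ as $h\to0$ lie in $[W_1(\lambda^-),W_1(\lambda^+)]$.
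\end{enumerate}
In particular, in the setting of {\rm(ii)}, for all non-periodic $\lambda$ outside a countable set,
\begin{equation}\label{eq.main}
N_h(\lambda)=h^{-3/2}W_0(\lambda)+h^{-1}W_1(\lambda)+o(h^{-1})\,.
\end{equation}
\end{theorem}

For Riesz means of any positive order, no dynamical condition is needed.

\begin{corollary}\label{cor.riesz}
If $\lambda$ is regular and $\mathbf B\cdot\mathbf n\neq0$ almost everywhere, then for all $\gamma>0$,
\[\sum_n\Big(\lambda-\frac{\lambda_n(h)}h\Big)_+^\gamma=\gamma\int_0^\lambda(\lambda-E)^{\gamma-1}\big(h^{-3/2}W_0+h^{-1}W_1\big)(E)\dd E+o(h^{-1})\,.\]
\end{corollary}

For a constant field, non-periodicity means that the tangent planes at the two ends of almost every chord are not parallel (or that there is no bond). It can also be checked on an open set of variable fields.

\begin{corollary}\label{cor.convex}
Let $\lambda>0$ not be an odd integer. All the hypotheses of Theorem \ref{thm.main}{\rm(ii)} hold in each of the following cases.
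\begin{enumerate}[\rm(a)]
\item $\mathbf B=(0,0,1)$ and $\Omega$ is strictly convex.
\item $\Omega$ is convex with positive Gaussian curvature, and $\mathbf B$ is close enough to $(0,0,1)$ in $C^2(\R^3)$.
\end{enumerate}
\end{corollary}

\begin{remark}
Some dynamical condition is necessary. Suppose that $\mathbf B=(0,0,1)$ and that a cylinder of chords of length $L$ joins two flat horizontal faces. Landau states multiplied by $\cos(n\pi s/L)$ then produce clusters of $ch^{-1}$ eigenvalues in exponentially short intervals. So no continuous two-term formula can hold uniformly in $\lambda$.

Assumption \ref{as} serves only to construct global flux coordinates. It excludes closed and recurrent field lines, which we do not treat.
\end{remark}

\subsection{Organization and strategy of the proof}
Let $\hbar=h^{1/2}$. There are about $\hbar^{-2}$ quantized field lines, each carrying about $\hbar^{-1}$ states. We must therefore count the states of each line to within $o(1)$ on average. Overlapping partitions of unity are too rough for this. Moreover, the boundary becomes tangent to the field somewhere, and there the reduction of \cite{AAHR} degenerates.

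Section \ref{sec.2} introduces flux coordinates and proves \eqref{eq.main} in the sense of distributions. In Section \ref{sec.3}, we add to $\mathscr L_h$ its complex conjugate. The guiding centers of the sum admit an orthonormal basis localized on a lattice of field lines. Together with a normal form, this bounds the operator from both sides by direct sums of one-dimensional systems. The whole effect of the boundary becomes a trace class perturbation, which we never need to compute.

Section \ref{sec.4} studies these systems. We first bound their remainder on every line, tangent or not. We then show that the phase of a wall is almost increasing in the energy. Finally, non-periodicity removes the multiple reflections on good lines. In Section \ref{sec.5}, almost monotonicity turns the convergence in distributions into pointwise convergence.

Several ingredients are borrowed. The normal form is of the kind found in \cite{Iv19,HKRVN,PST}. The basis comes from the cancellation of Chern numbers used for Wannier functions \cite{BPCMM}. The phase inequality is a form of Wigner's causality bound \cite{Wi}. Reflections are summed as on a quantum graph \cite{KS}, and Definition \ref{def.np} is modelled on the conditions for branching billiards \cite{SV}.

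\section{Flux coordinates and smooth traces}\label{sec.2}

\subsection{Flux coordinates}
We give the line through $(x_1,x_2,0)$ the label
\[y=\Big(\int_0^{x_1}B_3(t,x_2,0)\dd t,\ x_2\Big)\,,\]
and we measure $s$ from that point. Then $(y,s)$ are global coordinates. The magnetic $2$-form is closed and annihilates $\partial_s$, so it equals $\dd y_1\wedge\dd y_2$. We use the gauge $y_1\dd y_2$.

In these coordinates the Euclidean metric $g$ satisfies $g_{33}=1$ and $\det g=b^{-2}$. We modify $g$ away from $\overline\Omega$, keeping $g_{33}=1$, so that it is the identity outside a compact set. We put $b=(\det g)^{-1/2}$ everywhere. Distances will refer to $\dd y^2+\dd s^2$. We write
\[\Omega_y=\{s:(y,s)\in\Omega\}\,,\qquad S(y,E)=\sum_j\int_{\Omega_y}\big(E-(2j-1)b\big)_+^{1/2}\dd s\,,\]
so that $W_0(E)=\frac1{2\pi^2}\int S(y,E)\dd y$.

Let $H$ be $h^{-1}\mathscr L_h$, transported to $L^2(\Omega,\dd y\dd s)$. Functions of $H$ that vanish near $+\infty$ are extended by zero outside $\Omega$. The corresponding operator on the whole space is
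\[H^0=\sum_{a,c}\Pi_ag^{ac}\Pi_c+\hbar^2V_0\,,\qquad \Pi=\big(\hbar D_{y_1},\ \hbar D_{y_2}-\hbar^{-1}y_1,\ \hbar D_s\big)\,,\]
with $V_0\in C_c^\infty$. The guiding center is $Y=y-\hbar(-\Pi_2,\Pi_1)$. It commutes with $\Pi$, and
\[[Y_1,Y_2]=-i\hbar^2\,,\qquad[\Pi_1,\Pi_2]=i\,.\]
Hence $L^2(\R^2_y)=\cG\otimes L^2(\R)$, where $Y$ acts on $\cG\simeq L^2(\R)$ and $(\Pi_1,\Pi_2)$ on the second factor. The magnetic translations $\tau_a$, $a\in\R^2$, act on $\cG$ and shift $Y$ and $y$ by $a$.

\subsection{Short-range operators}
Our Hilbert spaces will be orthogonal sums of \emph{cells}, each attached to a box of size comparable to $\hbar$ in a tiling of $\R^3$. For $L^2(\R^3)$, a cell consists of the functions supported in one box. The \emph{entries} of an operator are its compressions between two cells.

We say that an operator is \emph{short-range} if the norms of its entries are $\OO(\langle\delta/\hbar\rangle^{-\infty})$, where $\delta$ is the distance between the boxes. It is \emph{smoothing} if this holds for the trace norms. It is a \emph{boundary operator} if the trace norms have an additional factor $\OO(\langle d/\hbar\rangle^{-\infty})$, where $d$ is the distance from either box to $\partial\Omega$. All bounds are uniform in $\hbar$ and in the position of the tiling. By Schur's test, short-range operators are uniformly bounded and form an algebra, in which the other two classes are ideals.

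To \emph{zoom} along a convergent family of points is to translate these points magnetically to the origin and to dilate by $\hbar^{-1}$. Then $\Pi$ becomes independent of $\hbar$ and $g$ tends to a constant. If the points are on $\partial\Omega$, the domain tends to a half-space. The limit operators are called \emph{frozen}.

\begin{lemma}\label{lem.local}
Let $F\in C^\infty(\R)$ vanish near $+\infty$. Then $F(H)$ and $F(H^0)$ are smoothing, and $F(H)-\one_\Omega F(H^0)\one_\Omega$ is a boundary operator. In every zoom, their entries converge in trace norm to those of the frozen operators.
\end{lemma}

\begin{proof}
Conjugation by Lipschitz weights gives the Combes--Thomas bound $C|\Im z|^{-1}e^{-c|\Im z|\delta/\hbar}$ for the entries of both resolvents, with $z$ bounded. The resolvent identity, with a cutoff supported away from $\partial\Omega$, gives the same decay in $d$ for their difference. The Helffer--Sj\"ostrand formula \cite{DS} transfers these bounds, with rapid decay, to the norms of the entries of the functions of $H$ and $H^0$.

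Apply this to $(1+x)^kF(x)$ and use elliptic regularity up to the boundary in the zoomed variables. The kernels of $F(H)$ and $F(H^0)$ are then bounded with all their derivatives. So the singular values of each entry decay rapidly, and interpolation turns norm estimates into trace norm estimates. Finally, convergence of the forms gives strong resolvent convergence in a zoom. The kernel bounds upgrade it to the convergence claimed.
\end{proof}

\subsection{The two-term law in the weak sense}\label{sec.trace}
We first justify the description of $\mathfrak n$. After a rotation, $\tilde{\mathcal L}_\theta=D_u^2+D_v^2+v^2$ and the half-plane is $\{u\sin\theta+v\cos\theta>0\}$. On the diagonal, the kernel of $F(\tilde{\mathcal L}_\theta)$ is an even Schwartz function of $v$ alone. Its integrals over the two wedges between this half-plane and $\{u>0\}$ thus cancel. By the method of images, the left side of \eqref{eq.n} therefore equals
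\[\Tr\big(F(\mathcal L_\theta)-F(\mathcal L_{\pi/2})\big)+\tfrac14\sum_jF(2j-1)\,.\]
By the proof of Lemma \ref{lem.local} and the confinement in $v$, this difference of operators decays rapidly away from the region $|v|\lesssim1$, $|u|\lesssim1/\sin\theta$. Its trace norm is $\OO(1/\sin\theta)$. Take $F$ nonincreasing on $\R_+$ and affine on a long interval. Krein's theorem \cite[Chapter 8]{Ya} then shows that $\sin\theta\,\mathfrak n(\theta,\cdot)$ is bounded in $L^1_{\rm loc}$. Hence $W_1\in L^1_{\rm loc}$.

From now on we write
\[r_\hbar(E)=\hbar^2\big(N_h(E)-\hbar^{-3}W_0(E)\big)\,.\]

\begin{proposition}\label{prop.weak}
If $\mathbf B\cdot\mathbf n\neq0$ almost everywhere, then $r_\hbar\to W_1$ in $\mathscr D'(\R)$.
\end{proposition}

\begin{proof}
Let $F\in C_c^\infty(\R)$. Zoom at a fixed point. The zoomed $H^0$ depends smoothly on $\hbar\in[-1,1]$, and its $\hbar$-derivatives have polynomially growing coefficients. By the Combes--Thomas bounds, the kernel of $F(H^0)$ at $(0,0)$ is uniformly smooth in $\hbar$. It is also even, since the symmetry about the origin changes $\hbar$ into $-\hbar$. Its value at $\hbar=0$ is that of a constant field. Therefore
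\[\Tr(\one_\Omega F(H^0)\one_\Omega)=-\hbar^{-3}\int F'W_0+\OO(\hbar^{-1})\,.\]
By Lemma \ref{lem.local} and dominated convergence, $\hbar^2\Tr(F(H)-\one_\Omega F(H^0)\one_\Omega)$ tends to the integral over $\partial\Omega$ of the trace per unit area of the frozen difference.

Consider $(D_r-t\cos\theta+s\sin\theta)^2+D_s^2+D_t^2$ on a half-space. The Fourier transform in $r$ reduces it to the translates of $\mathcal L_\theta$ by $\xi/\sin\theta$ in the variable $s$. For $b=1$, the trace per unit area is thus $\frac{\sin\theta}{2\pi}$ times \eqref{eq.n}. After scaling by $b$, the limit is $-\int F'W_1$.
\end{proof}

\section{Reduction to one-dimensional systems}\label{sec.3}
We fix a regular energy $\lambda$ and an integer $J$ with $(2J+1)\inf b>\lambda+2$. We choose $q\in C_c^\infty((-2,\lambda+2))$, real and equal to $1$ on $[-1,\lambda+1]$, and we set $f(x)=\int_x^\infty q^2$. There is a constant $\kappa>\lambda+1$ such that the nondecreasing function
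\[\varphi=\kappa-f\]
is the identity on $[-1,\lambda+1]$. Let $n(X;E)$ be the number of eigenvalues of $X$ that are at most $E$. Then $N_h(E)=n(\varphi(H);E)$ for $E<\lambda+1$.

\subsection{A localized basis of guiding centers}
In this section and the next, we replace every space by its sum with a conjugate copy, and every operator $X$ by $X\oplus\overline X$, without changing the notation. This doubles the number of eigenvalues. Let $a=\sqrt{2\pi}\,\hbar$.

\begin{lemma}\label{lem.basis}
There are two vectors $e^1,e^2$ in the doubled space $\cG$ such that the $\tau_\alpha e^k$, for $\alpha\in a\Z^2$ and $k=1,2$, form an orthonormal basis. In the representation where $Y/\hbar$ is independent of $\hbar$, they are fixed Schwartz functions.
\end{lemma}

\begin{proof}
Up to signs, the lattice translations act on the two copies of $L^2(\R)$ by $u\mapsto e^{\pm2\pi inx}u(x-m)$. Let $\mathcal Zu(x,\xi)=\sum_mu(x+m)e^{-2\pi im\xi}$ be the Zak transform. The map
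\[(u_+,u_-)\mapsto\big(\mathcal Zu_+(x,\xi),\mathcal Zu_-(-x,\xi)\big)\]
is unitary onto $L^2([0,1]^2;\C^2)$. It turns the translations into the scalars $e^{2\pi i(nx-m\xi)}$. Schwartz functions correspond to the smooth functions $U$ on $\R^2$ that are $1$-periodic in $\xi$ and satisfy
\[U(x+1,\xi)=\mathrm{diag}(e^{2\pi i\xi},e^{-2\pi i\xi})\,U(x,\xi)\,.\]
This loop of matrices is contractible in $SU(2)$. So there is a smooth $SU(2)$-valued function with these two properties, and its columns give $e^1$ and $e^2$.
\end{proof}

Applying $\tau_{y_0}$ gives a basis $(e^k_\alpha)$ indexed by any shifted lattice $\Gamma=y_0+a\Z^2$. The cells of $L^2(\R_s;\cG)$ are spanned by $e^1_\alpha,e^2_\alpha$ times the functions supported in an interval $[m\hbar,(m+1)\hbar)$.

\subsection{The normal form}
We quantize symbols $t(Y,s,\sigma)$ by the Weyl rule, with parameter $\hbar^2$ in $Y$ and $\hbar$ in $(s,\sigma)$. The usual composition and boundedness theorems apply \cite{DS}. Poisson brackets in $Y$ first occur at order $\hbar^2$, so below $\{\cdot,\cdot\}$ refers to $(s,\sigma)$ only. Let
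\[P=\bigoplus_{j=1}^J\big(\hbar^2D_s^2+(2j-1)b^W\big)\quad\text{on }L^2(\R_s;\cG)^J\,.\]

\begin{proposition}\label{prop.nf}
There is a short-range operator $T:L^2(\R_s;\cG)^J\to L^2(\R^3)$, which converges strongly with its adjoint in every zoom, such that in norm
\[T^*T=1+\OO(\hbar^2)\,,\qquad f(H^0)=Tf(P)T^*+\OO(\hbar^2)\,.\]
\end{proposition}

\begin{proof}
We construct $T$ on the first copy and conjugate it on the second.

\emph{Step 1: symbols.} Write $p=(p_1,p_2,\sigma)$ for the symbol of $\Pi$. The symbol of $H^0$ is $\sum g^{ac}(Y+\hbar(-p_2,p_1),s)p_ap_c+\OO(\hbar^2)$. Quantizing in $(p_1,p_2)$ gives an operator-valued symbol $H_0+\hbar H_1+\OO(\hbar^2)$ on the Schwartz space. Here $H_0$ is quadratic and $H_1$ is cubic in $p$. Since $g_{33}=1$,
\[\sum_{a,c}g^{ac}p_ap_c=\sigma^2+\sum_{a,c\leq2}g^{ac}(p_a-g_{a3}\sigma)(p_c-g_{c3}\sigma)\,,\]
and the matrix $(g^{ac})_{a,c\leq2}$ has determinant $b^2$. So $H_0$ has the simple eigenvalues $E_j=\sigma^2+(2j-1)b$. Its normalized eigenvectors $\psi_j$ are obtained from the Hermite functions by a metaplectic operator and a Weyl translation linear in $\sigma$.

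We look for $T_j$ with symbol $\psi_j+\hbar\psi_j'$, intertwining $H^0$ and $(E_j+\hbar\mu_j)^W$ modulo $\hbar^2$. The equation at order $\hbar$ is
\[(H_0-E_j)\psi_j'=\mu_j\psi_j-H_1\psi_j-\tfrac1{2i}\big(\{H_0,\psi_j\}-\{\psi_j,E_j\}\big)\,.\]
It has a Schwartz solution exactly when the right side is orthogonal to $\psi_j$, and this defines $\mu_j$. The function $\mu_j$ is a polynomial in $\sigma$, compactly supported in $(Y,s)$. Differentiating $(H_0-E_j)\psi_j=0$ and $\|\psi_j\|=1$ shows that it is real.

Under $p\mapsto-p$, the symbol $H_0$ is even, $H_1$ is odd, $\psi_j$ has a definite parity, and the brackets contain one $\sigma$-derivative. Hence $\mu_j$ is odd in $\sigma$, say $\mu_j=\sigma\tilde\mu_j(Y,s,\sigma^2)$. Multiplying $\psi_j$ by $e^{i\vartheta_j}$ adds $\{E_j,\vartheta_j\}$ to $\mu_j$. The choice
\[\vartheta_j=-\frac12\int_0^s\tilde\mu_j\big(Y,s',E_j(Y,s,\sigma)-(2j-1)b(Y,s')\big)\dd s'\]
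therefore makes $\mu_j=0$.

In the resulting symbols we replace $\sigma$ by a smooth function that equals $\sigma$ for $\sigma^2\leq\lambda+4$ and is constant near $\pm\infty$. They are then bounded in the Schwartz space, with all derivatives. With $T=(T_1,\dots,T_J)$, we get
\begin{equation}\label{eq.inter}
(H^0T-TP)\chi(\hbar D_s)=\OO(\hbar^2)\qquad\text{for }\chi\in C_c^\infty(\{\sigma^2<\lambda+4\})\,.
\end{equation}
We have $T^*T=1+\hbar X$ with $X$ a bounded pseudodifferential operator. As $H^0$ is selfadjoint and the $E_j$ are distinct, \eqref{eq.inter} forces the principal symbol of $X$ to be diagonal for $\sigma^2<\lambda+4$. Replacing $T$ by $T(1-\hbar X/2)$ thus preserves \eqref{eq.inter} and gives $T^*T=1+\OO(\hbar^2)$.

Commuting $T$ with $Y$ or $s$ gains a factor $\hbar$, and $(y-Y)/\hbar$ preserves the class of Schwartz-valued symbols. By Lemma \ref{lem.basis}, $T$ is short-range. In a zoom it converges to the Fourier multiplier in $s$ given by its frozen principal symbol.

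\emph{Step 2: intertwining.} Let $\chi_0\in C_c^\infty$ equal $1$ near $\{\sigma^2\leq\lambda+2\}$. Since $H^0\geq\hbar^2D_s^2-C\hbar^2$, the function $f$ vanishes on the spectrum of $H^0+C'\chi_0(\hbar D_s)^2$ for $C'$ large. The resolvent identity and iterated commutators give
\[f(H^0)\big(1-\chi_1(\hbar D_s)\big)=\OO(\hbar^\infty)\]
whenever $\chi_1=1$ near the support of $\chi_0$. The same holds for $P$. Take the cutoffs nested inside $\{\sigma^2<\lambda+4\}$. Then \eqref{eq.inter} and the Helffer--Sj\"ostrand formula yield $f(H^0)T=Tf(P)+\OO(\hbar^2)$. In particular $f(H^0)$ commutes with $TT^*$ modulo $\hbar^2$.

\emph{Step 3: completeness.} Let $f_1$ be supported in $(-\infty,\lambda+2)$ and equal to $1$ on the support of $f$. Step 2 applies to $f_1$ as well. Set $X_0=f(H^0)(1-TT^*)$ and $X_1=f_1(H^0)(1-TT^*)$, so that $X_0=X_0X_1+\OO(\hbar^2)$. The operator $X_1$ is smoothing. All its frozen limits vanish, by the choice of $J$. Hence $\|X_1\|\to0$ by Schur's test, and $X_0=\OO(\hbar^2)$.
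\end{proof}

\subsection{Decomposition into blocks}
Let $\mathscr K=L^2(\R_s;\cG)^J\oplus L^2(\R^3)$. For $\alpha\in\Gamma$, let $Q_\alpha$ be the square of side $a$ centered at $\alpha$. The \emph{site} $\alpha$ is the subspace
\[\big(L^2(\R_s)\otimes\mathrm{span}(e^1_\alpha,e^2_\alpha)\big)^J\oplus L^2(Q_\alpha\times\R_s)\,.\]
The sites are orthogonal and span $\mathscr K$. Functions of $(\alpha,s)$ act on them by multiplication. We shall use
\[\tilde\one=\one_{\Omega_\alpha}(s)\,,\qquad w=\big\langle\hbar^{-1}\dist((\alpha,s),\partial\Omega)\big\rangle^{-4}\,,\qquad m(\alpha)=\hbar^{-1}\int_\R w(\alpha,s)\dd s\,.\]

Fix an odd integer $\ell$ and put $M=2\ell^2$. We group the sites into square \emph{blocks} of $\ell\times\ell$ sites. Let $\mathfrak B_y$ be the block with center $y$. \emph{From now on, constants denoted by $C$ do not depend on $\ell$. Limits $\hbar\to0$ are taken at fixed $\ell$.}

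Given an $M\times M$ Hermitian matrix $Z_y^\pm(s)$, let $P^\pm_y$ be the Dirichlet realization of
\[\bigoplus_{j=1}^J\Big(\hbar^2D_s^2+(2j-1)\big(b(\alpha,s)+\hbar Z^\pm_y(s)\big)\Big)\quad\text{on}\quad\bigoplus_{j=1}^J\bigoplus_{\alpha\in\mathfrak B_y}L^2(\Omega_\alpha;\C^2)\,.\]
We extend $\varphi(P_y^\pm)$ by the constant $\kappa$ to the rest of the block.

\begin{proposition}\label{prop.blocks}
There are matrices $Z_y^\pm$ and selfadjoint operators $K_y^\pm$ such that the operators $\cA^\pm_y=\varphi(P^\pm_y)+wK^\pm_yw$ have the following properties.
\begin{enumerate}[\rm(i)]
\item For $E\leq\lambda+\frac12$,
\[\int n(\cA_y^+;E-C\hbar^2)\dd y\leq2\pi M\hbar^2N_h(E)\leq\int n(\cA_y^-;E+C\hbar^2)\dd y\,.\]
\item The matrices $Z_y^\pm$ and each of their $s$-derivatives are bounded by a constant independent of $\ell$. They have smooth limits as $\hbar\to0$, and $|\tr(Z_y^+-Z_y^-)|\leq C\ell$.
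\item $\|K_y^\pm\|\leq C$ and $\|K_y^\pm\|_1\leq C\sum_{\alpha\in\mathfrak B_y}m(\alpha)$.
\item On a good line, after zooming at each wall $x$, $K_y^\pm$ converges in trace norm to a direct sum $\bigoplus_xK_x^\pm$, and $\|K^+_x-K^-_x\|_1\leq C\ell$. The convergence and this constant are locally uniform in $y$, and the limit is continuous in $y$.
\end{enumerate}
\end{proposition}

\begin{proof}
\emph{Embedding.} Define $V:L^2(\R^3)\to\mathscr K$ by $Vu=(T^*u,(1-TT^*)u)$. By Proposition \ref{prop.nf},
\[V^*V=1+\OO(\hbar^2)\,,\qquad Vf(H^0)V^*=(f(P)\oplus0)+\OO(\hbar^2)\,.\]
The first identity shows that $Vf(H)V^*$ has the same nonzero eigenvalues as $f(H)$, up to $\OO(\hbar^2)$. The operator $V\one_\Omega-\tilde\one V$ is short-range, and its entries decay rapidly with the distance to $\partial\Omega$. By Lemma \ref{lem.local},
\[Vf(H)V^*-\tilde\one Vf(H^0)V^*\tilde\one=w\tilde Kw\,,\]
where $\tilde K$ is a boundary operator. Thus $Vf(H)V^*=\tilde\one f(P)\tilde\one+w\tilde Kw+\OO(\hbar^2)$.

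\emph{Cutting the bulk.} By Taylor's formula and Lemma \ref{lem.basis}, the matrix of $b^W$ in the basis $(e_\alpha^k)$ is $\mathrm{diag}(b(\alpha,s))+\hbar Z(s)$. The entries of $Z$ and of its derivatives are $\OO(\langle(\alpha-\beta)/\hbar\rangle^{-\infty})$. They tend to those of $\nabla_yb\cdot(Y-\alpha)/\hbar$.

Let $\varpi(\alpha)=\langle\delta_\alpha/\hbar\rangle^{-2}$, where $\delta_\alpha$ is the distance from $\alpha$ to the other blocks. Its sum over a block is at most $C\ell$. If $Z^{\rm bl}$ is the block diagonal part of $Z$, Schur's test gives
\[Z^-\leq Z\leq Z^+\,,\qquad Z^\pm=Z^{\rm bl}\pm C\varpi\,.\]
This defines $Z_y^\pm$ and proves (ii).

Let $P^\pm$ be $P$ with $Z^\pm$ in place of $Z$. Then $P^\pm-P=\pm\hbar X_\pm$ with $X_\pm\geq0$ bounded, and $[P,X_\pm]$ is $\OO(\hbar)$ relative to $P$. The Helffer--Sj\"ostrand formula and $f'=-q^2$ give
\[f(P^\pm)=f(P)\mp\hbar\,q(P)X_\pm q(P)+\OO(\hbar^2)\,.\]
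Hence $f(P^+)-C\hbar^2\leq f(P)\leq f(P^-)+C\hbar^2$.

\emph{Cutting the boundary.} Let $\tilde K_{\beta\alpha}$ be the part of $\tilde K$ that maps the site $\alpha$ to the site $\beta$. Its norm is $\OO(\langle(\alpha-\beta)/\hbar\rangle^{-\infty})$, and its trace norm obeys the same bound multiplied by $m(\alpha)$. For any operator $X$ between orthogonal subspaces, $\pm(X+X^*)\leq|X|+|X^*|$. Therefore
\[\pm(\tilde K-\tilde K^{\rm bl})\leq K^\sharp:=\bigoplus_\alpha\ \sum_{\beta\text{ outside the block of }\alpha}|\tilde K_{\beta\alpha}|\,.\]
On the site $\alpha$, the operator $K^\sharp$ has norm at most $C$ and trace at most $C\varpi(\alpha)m(\alpha)$. The operators
\[\cA^\pm=\kappa-\tilde\one f(P^\pm)\tilde\one-w\tilde K^{\rm bl}w\pm wK^\sharp w\]
are block diagonal, and
\begin{equation}\label{eq.sandwich}
\cA^--C\hbar^2\leq\kappa-Vf(H)V^*\leq\cA^++C\hbar^2\,.
\end{equation}

On a block, $\tilde\one f(P^\pm)\tilde\one-f(P_y^\pm)$ is a boundary operator. This follows from the proof of Lemma \ref{lem.local}. The only change is the bound on singular values. Since $H^1_0(\Omega_\alpha)\subset H^1(\R)$, the $k$-th singular value of an entry is $\OO(k^{-2})$, whatever the open sets $\Omega_\alpha$ are. This suffices for the interpolation. So the blocks of $\cA^\pm$ have the announced form, and (iii) holds.

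Up to unitary equivalence, a block depends only on its center. Indeed, moving $y_0$ by a lattice vector only changes the relative phase of the two copies, which commutes with all our operators. We now count eigenvalues in \eqref{eq.sandwich} and average over the position of the grid. The sum over blocks becomes $(\ell a)^{-2}\int\dd y$, with $(\ell a)^2=\pi M\hbar^2$. Taking the doubling into account, we get (i).

For (iv), zoom along any family of walls converging to a transversal one. The factors $V$, $\one_\Omega$ and $\tilde\one$ converge strongly, and the smoothing factors converge entrywise in trace norm. The boundary operator bounds provide domination, and $X\mapsto|X|$ is continuous in trace norm. This gives convergence along every such family, hence local uniformity and continuity. The terms $\hbar Z^\pm$ disappear in the limit. So $K_x^+-K_x^-$ is the limit of $2K^\sharp$, whose trace is $\OO(\ell)$ since $m$ is locally bounded on good lines.
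\end{proof}

\section{Analysis of the blocks}\label{sec.4}
We have to estimate the remainders
\[R_y^\pm(E)=n(\cA_y^\pm;E)-\frac2{\pi\hbar}\sum_{\alpha\in\mathfrak B_y}S(\alpha,E)\,.\]

\subsection{A bound valid on all lines}

\begin{lemma}\label{lem.scalar}
Let $v$ range over real functions on $\R$ with uniformly bounded derivatives of each order $\geq0$. Let $O\subset\R$ be open and bounded, and let $U$ be real with $|U|\leq C$. The number of negative eigenvalues of the Dirichlet realization of $\hbar^2D_s^2+v+U$ on $O$ differs from $(\pi\hbar)^{-1}\int_Ov_-^{1/2}$ by at most
\[C\int_O\Big(\hbar^{-1}\big\langle\hbar^{-1}\dist(s,\partial O)\big\rangle^{-4}+\big(1+\hbar^{-1}|U|\big)|v|^{-1/2}\Big)\dd s\,.\]
\end{lemma}

\begin{proof}
Components of $O$ shorter than $c\hbar$ carry no negative eigenvalue. The first term bounds their contribution to the Weyl integral, and also the number of the other components.

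The function $r=|v|^{1/2}+|v'|+\hbar^{1/2}$ varies by a bounded factor on intervals of length $cr$. We cut the remaining components into intervals of at most this length. This requires at most $C\int_Or^{-1}\leq C\int_O|v|^{-1/2}$ cuts, and each cut changes the count by at most one.

On such an interval, set $s=s_0+rt$ and $v=r^2\tilde v$. Then $\tilde v$ has bounded derivatives, and the semiclassical parameter becomes $\hbar/r^2$. One of $\hbar/r^2$, $|\tilde v|$, $|\tilde v'|$ is bounded below on the interval. In the first case the rescaled equation has bounded coefficients. In the other two, the Liouville--Green and Airy approximations hold uniformly \cite[Chapters 6 and 11]{Ol}. In the third case we also cut at the zero of $v$, if there is one.

On each resulting interval, the count for $U=0$ is the Weyl integral plus $\OO(1)$. Moreover, one of the following holds.
\begin{enumerate}[(a)]
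\item The equation $(\hbar^2D_s^2+v)u=0$ has real solutions $u_1,u_2$ with $\hbar(u_1u_2'-u_1'u_2)=1$ and $u_1^2+u_2^2\leq C|v|^{-1/2}$.
\item We have $v\geq0$, and the Dirichlet Green function is at most $C\hbar^{-1}v^{-1/2}$ on the diagonal.
\end{enumerate}
In case (a), vary the constants and write a solution of the perturbed equation as $\varrho\,(u_1\cos\vartheta+u_2\sin\vartheta)$. Then $|\vartheta'|\leq\hbar^{-1}|U|(u_1^2+u_2^2)$. The number of zeros changes by at most $C+\int|\vartheta'|$, and Sturm's theorem applies. In case (b), the count is at most the trace of the Birman--Schwinger operator. In both cases $U$ contributes at most $C+C\hbar^{-1}\int|U||v|^{-1/2}$.
\end{proof}

\begin{proposition}\label{prop.crude}
For almost every $E$ near $\lambda$,
\begin{equation}\label{eq.crude}
\begin{gathered}
|R_y^\pm(E)|\leq C\sum_{\alpha\in\mathfrak B_y}\mathfrak m(\alpha,E)\,,\\
\mathfrak m(\alpha,E)=m(\alpha)+\sum_{j\leq J}\int_{\Omega_\alpha}\frac{1+w/\hbar}{|E-(2j-1)b|^{1/2}}\dd s\,.
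\end{gathered}
\end{equation}
Consequently $\int|R_y^\pm(E)|\dd y\leq CM$.

Suppose also that $\mathbf B\cdot\mathbf n\neq0$ almost everywhere, and let $\eta>0$. There is a smooth function $0\leq\chi\leq1$, compactly supported in the set of good lines, such that for every $\ell$,
\begin{equation}\label{eq.bad}
\limsup_{\hbar\to0}\ \operatorname*{ess\,sup}_{E\text{ near }\lambda}\ \frac1{2\pi M}\int(1-\chi(y))|R_y^\pm(E)|\dd y\leq\eta\,.
\end{equation}
\end{proposition}

\begin{proof}
We drop the indices $y$ and $\pm$. For $z$ near $\lambda$,
\begin{equation}\label{eq.split}
(\varphi(P)-z)^{-1}=(P-z)^{-1}+r_z(P)\,,
\end{equation}
where $r_z$ is a smooth function, holomorphic in $z$, and bounded by some $C_0$. On the part of the block where $\varphi(P)$ was extended by $\kappa$, the first term is $0$ and the second is $(\kappa-z)^{-1}$.

Let $\delta\leq1/(2C_0)$ be a small constant. Then $K$ is the sum of an operator of norm at most $\delta$ and an operator of rank at most $\|K\|_1/\delta$. By the Birman--Schwinger principle, $n(\varphi(P)-\delta w^2;E)-n(P;E)$ is the number of eigenvalues $\geq1$ of $\delta w(\varphi(P)-E)^{-1}w$. By \eqref{eq.split}, this is at most the same number for $2\delta w(P-E)^{-1}w$. Arguing likewise with the opposite sign, we get
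\[n(P+2\delta w^2;E)-\delta^{-1}\|K\|_1\leq n(\cA;E)\leq n(P-2\delta w^2;E)+\delta^{-1}\|K\|_1\,.\]
Now bound $\hbar Z$ by $\pm C\hbar$, which decouples the sites. Lemma \ref{lem.scalar} and Proposition \ref{prop.blocks}(iii) give \eqref{eq.crude}.

The measures $\mu_\hbar=(\one_\Omega+w/\hbar)\dd y\dd s$ converge narrowly to the sum of the volume on $\Omega$ and a multiple of the area on $\partial\Omega$. As $\lambda$ is regular,
\[\int_\Omega|E-(2j-1)b|^{-3/4}\dd\mu_\hbar\leq C\qquad\text{for $E$ near $\lambda$}\,.\]
Near the boundary, this is seen by integrating first on the surfaces parallel to $\partial\Omega$. H\"older's inequality gives $\int_X\mathfrak m(y,E)\dd y\leq C\mu_\hbar(X\times\R)^{1/3}$ for every $X\subset\R^2$. This proves the second claim.

The lines that are not good form a closed null set. If $\mathbf B\cdot\mathbf n\neq0$ almost everywhere, the area formula shows that the limit of $\mu_\hbar$ gives them no mass. Since the sites of $\mathfrak B_y$ tend to $y$ as $\hbar\to0$, \eqref{eq.bad} follows.
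\end{proof}

\subsection{The phase of a wall}
Let $x$ be a wall of a line in a fixed compact set of good lines. The frozen block at $x$ is $\cA=\cA^0+wKw$, with $K$ of trace class and $\|K\|\leq C$. We translate, and possibly reflect, the zoomed variable $s$ on each site so that $\Omega_\alpha$ becomes $(0,\infty)$. Then $w\leq C\langle s\rangle^{-4}$. The operator $\cA^0$ is the direct sum of the constant $\kappa$ and, for each $j\leq J$, of $M$ copies of $\varphi(D_s^2+(2j-1)b(x))$ with the Dirichlet condition. We call such a copy an \emph{open channel} if $(2j-1)b(x)<\lambda$.

We normalize spectral shift functions like counting functions:
\[\Tr\big(F(\cA)-F(\cA^0)\big)=-\int F'\xi\,.\]

\begin{lemma}\label{lem.wigner}
There are constants $C$ and $\varepsilon_0>0$, independent of $\ell$, such that $\xi(E)+CME$ is nondecreasing for $|E-\lambda|<\varepsilon_0$. They depend on $K$ only through a bound on $\|K\|$.
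\end{lemma}

\begin{proof}
Let $F\geq0$ be smooth and supported in this interval. We must show that $X=F(\cA)-F(\cA^0)$ satisfies $\Tr X\geq-CM\int F$.

Identify an open channel with the odd functions on $\R$. Choose an even cutoff $0\leq\chi\leq1$ with $(1-\chi^2)^{1/2}$ smooth. We take it equal to $1$ where $|\sigma^2+(2j-1)b(x)-\lambda|\leq\varepsilon_0$. We take it supported away from $\sigma=0$, in the region where $\sigma^2+(2j-1)b(x)<\lambda+1$. For $L\geq1$, put
\[\rho=\langle s/L\rangle^{-2}\,,\qquad a(s)=\int_0^s(1-\rho)\,,\qquad\chi_1=\frac{\chi(D_s)}{|D_s|}\,,\qquad\chi_2=D_s\chi_1\,.\]
Let $\mathscr D=\frac14\chi_1(aD_s+D_sa)\chi_1$ on the open channels, and $\mathscr D=0$ elsewhere. On the open channels,
\[\mathscr P_0:=1-i[\cA^0,\mathscr D]=1-\chi(D_s)^2+\chi_2\rho\chi_2-\tfrac14\chi_1\rho''\chi_1\,,\]
and elsewhere $\mathscr P_0=1$.

The weight $\rho^{1/2}$ commutes with these multipliers up to a relative error $\OO(L^{-1})$. Also $\rho\leq1$ and $|\rho''|\leq CL^{-2}\rho$. Hence $\mathscr P_0\geq(1-CL^{-1})\rho$. Next, $|a|\leq L^{-2}|s|^3$ gives $\|\langle s\rangle^{-4}\mathscr D\langle s\rangle\|\leq CL^{-2}$, so that $\pm i[wKw,\mathscr D]\leq CL^{-2}\rho$. We can thus fix $L$, independently of $\ell$, such that
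\[\mathscr P:=1-i[\cA,\mathscr D]\geq0\,.\]

By the resolvent identity, $\langle s\rangle X\langle s\rangle$ is of trace class. We may therefore use cyclicity:
\begin{align*}
\Tr([\cA^0,\mathscr D]X)&=\Tr(\mathscr D[F(\cA),\cA^0])=-\Tr(\mathscr D[F(\cA),wKw])\\
&=-\Tr([wKw,\mathscr D]F(\cA))\,.
\end{align*}
It follows that $\Tr X=\Tr(\mathscr PF(\cA))-\Tr(\mathscr P_0F(\cA^0))$. The first term is nonnegative. In the second one, $F(\cA^0)$ lives on the at most $JM$ open channels and is annihilated by $1-\chi(D_s)^2$. So this term is at most $CM\int\rho\int F$.
\end{proof}

We shall compute spectral shift functions by determinants. Let $K$ be selfadjoint and of trace class, and let $G$ be bounded with $\Im G\geq0$. Then
\begin{equation}\label{eq.kernel}
(1+KG)\psi=0\quad\Longrightarrow\quad\Im\langle G\psi,\psi\rangle=0\,.
\end{equation}
So $\det(1+KG)$ has no zero on the convex set of pairs with $\Im G$ positive definite. We let $\Arg(K,G)$ be its continuous argument there that vanishes for $K=0$. It extends continuously to all pairs with $\Im G\geq0$ and $\det(1+KG)\neq0$. For any selfadjoint $\cA^0$ and $\Im z>0$, Krein's theorem \cite[Chapter 8]{Ya} gives
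\begin{equation}\label{eq.krein}
\int\frac{\Im z}{|E-z|^2}\,\xi(E)\dd E=-\Arg\big(K,w(\cA^0-z)^{-1}w\big)\,.
\end{equation}
It also says that changing $K$ by $K'$ changes $\xi$ by at most $\|K'\|_1$ in $L^1(\R)$.

For the frozen block at $x$, put $G_x(z)=w(\cA^0-z)^{-1}w$. By \eqref{eq.split} and the explicit Green function on a half-line, $G_x$ extends continuously in norm to the real axis near $\lambda$. We let $G_0(y)=\bigoplus_xG_x(\lambda+i0)$, the sum being over the walls of the line $y$. Then $\Im G_0=\Phi^*\Phi$, where $\Phi$ has one component for each open channel:
\[\Phi u=k^{-1/2}\int_0^\infty\sin(ks)\,w\,u\,\dd s\,,\qquad k^2=\lambda-(2j-1)b(x)\,.\]

\subsection{Propagation along good lines}
Let $y$ stay in a compact set of good lines. For $E$ close to $\lambda$, the bonds persist, and their actions $S_e(y,E)$ are smooth. On the bond $e=(j,I)$ we write
\[k=\big(E-(2j-1)b\big)^{1/2}\,,\qquad t_e=\partial_ES_e=\int_I\frac{\dd s}{2k}>0\,.\]
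Let $d_e\in\{0,1,2\}$ be the number of ends of $I$ that are walls. With the limits of $Z_y^\pm$, define
\[c^\pm(y,E)=-\sum_e\Big(\frac{Md_e}4+\frac{2j-1}{2\pi}\int_I\frac{\tr Z_y^\pm}k\dd s\Big)\,.\]
The turning points are simple. So by Proposition \ref{prop.blocks}(ii),
\begin{equation}\label{eq.c}
|\partial_Ec^\pm|\leq CM\,,\qquad|c^+-c^-|\leq C\ell\,.
\end{equation}
Finally, let $\varsigma(e^{i\vartheta})=\frac12-\frac\vartheta{2\pi}$ for $0\leq\vartheta<2\pi$. This function has mean zero.

\begin{lemma}\label{lem.wkb}
The following hold uniformly, for either sign.
\begin{enumerate}[\rm(i)]
\item There are unitary matrices $U_e(y,E)$, continuous in $(y,E)$, such that in $L^1_{\rm loc}(\dd\nu)$,
\begin{multline*}
n(P_y;E+\hbar\nu)=\frac2{\pi\hbar}\sum_{\alpha\in\mathfrak B_y}S(\alpha,E+\hbar\nu)+c(y,E)\\
+\sum_e\tr\varsigma\big(e^{2i(S_e/\hbar+\nu t_e)}U_e\big)+o(1)\,.
\end{multline*}
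\item Let $E=\lambda$, fix $\zeta$ with $\Im\zeta>0$, and put $\omega_e=e^{i(S_e/\hbar+\zeta t_e)}$. After zooming at the walls,
\[w\big(\varphi(P_y)-\lambda-\hbar\zeta\big)^{-1}w=G(y,\omega)+o(1)\]
in norm, where
\[G(y,\omega)=\Re G_0+i\,\Phi^*\,\frac{1+\mathcal U(y,\omega)}{1-\mathcal U(y,\omega)}\,\Phi\,.\]
The matrix $\mathcal U$ is continuous in $y$, polynomial in $\omega$, and zero at $\omega=0$. It is a strict contraction when all $|\omega_e|<1$. It is a direct sum over the chords, and each summand involves only the bonds of its chord.
\end{enumerate}
\end{lemma}

\begin{proof}
On a bond, the equation $(P_y-E-\hbar\zeta)u=0$ reads
\[\hbar^2u''+k^2u=\hbar\big(\tilde Z-\zeta+o(1)\big)u\,,\]
with the Hermitian matrix $\tilde Z=(2j-1)\big(Z_y+\mathrm{diag}(\hbar^{-1}(\alpha-y)\cdot\nabla_yb)\big)$. We vary the constants with respect to the Liouville--Green and Airy solutions of the scalar equation \cite{Ol}. Products of these solutions are $\OO(1/k)$, which is integrable at a simple turning point. In a forbidden zone, the same bound holds for the product of the decaying and growing solutions.

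The coefficients thus solve Volterra equations with kernels bounded in $L^1$. The oscillating terms in these equations tend to zero by the Riemann--Lebesgue lemma. Up to $o(1)$ in the amplitudes, we obtain
\[u=k^{-1/2}\big(e^{i\int k/\hbar}a_++e^{-i\int k/\hbar}a_-\big)\,,\qquad\pm2ik\,a_\pm'=(\tilde Z-\zeta)a_\pm\,.\]
Hence a passage along $e$ multiplies the amplitude by $e^{i(S_e/\hbar+\zeta t_e)}$ and by a unitary matrix of determinant $\exp(-i\int_I\tr\tilde Z/2k)$.

At a turning point, the decaying solution is reflected with the scalar factor $-i$. At a wall, the endpoints of the $\Omega_\alpha$ differ by $\OO(\hbar)$, and the reflection converges to a diagonal unitary matrix. Forbidden zones decouple the bonds up to exponentially small errors. A round trip on $e$ is therefore described by $e^{2i(S_e/\hbar+\zeta t_e)}U_e$, with $U_e$ unitary.

(i) By Rouch\'e's theorem, the eigenvalues $E+\hbar\nu$ with $\nu$ bounded are given, up to $o(1)$ in $\nu$ and with multiplicity, by the equations
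\[\det\big(1-e^{2i(S_e/\hbar+\nu t_e)}U_e\big)=0\,.\]
If $Z_y$ is replaced by $0$, the operator is a sum of scalar ones. For each of them, the Bohr--Sommerfeld rule says that the bond $e$ contributes $\lfloor S_e(\alpha,E+\hbar\nu)/\pi\hbar+\frac12-\frac{d_e}4\rfloor$, except when the argument is within $o(1)$ of an integer. Since $\lfloor x\rfloor=x-\frac12+\varsigma(e^{2\pi ix})$, this is (i) for $Z_y=0$.

Now deform $0$ into $Z_y$ linearly. The eigenvalues move continuously, and the sum of the eigenphases of $U_e$ changes by $-(2j-1)\int_I\tr Z_y/k$. This gives (i).

(ii) The second term of \eqref{eq.split}, with the weights, converges in norm to its frozen value. For the first term, the resolvent is $\OO(\hbar^{-1})$, while $w=\OO(\hbar^2)$ at distance $\hbar^{1/2}$ from the walls. So only neighborhoods of the walls matter. There the zoomed Green function is bounded by the above approximations. As $w\in L^2$, it suffices to find its local limit.

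For a source $wu$, the solution near the walls is the outgoing half-line solution plus standing waves $k^{-1/2}\sin(ks)\,p$ in the open channels. The outgoing amplitudes are then $\Phi u+p/2i$, and the incoming ones are $-p/2i$. Each open channel leads either to another wall or, after a turning point, back to its own wall. So the incoming amplitudes are $-\mathcal U$ times the outgoing ones, where $\mathcal U$ is built from unitary matrices multiplied by $\omega_e$ or $\omega_e^2$. This gives $p=2i(1-\mathcal U)^{-1}\mathcal U\Phi u$, which is the stated formula.
\end{proof}

Let $\xi_x^\pm$ be the spectral shift function of the frozen block with $K=K_x^\pm$. We define
\[\Psi^\pm(y,E)=c^\pm(y,E)+\sum_{x}\xi^\pm_x(E)\,,\]
where $x$ runs over the walls of the line $y$. By a \emph{density} we mean a nonnegative function in $C_c^\infty(\R)$ with integral one.

\begin{proposition}\label{prop.good}
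Let $\chi$ be as in Proposition \ref{prop.crude}. There are $C_\chi$ and $\varepsilon_\chi>0$, independent of $\ell$, such that the following hold for $y\in\operatorname{supp}\chi$ on $I=(\lambda-\varepsilon_\chi,\lambda+\varepsilon_\chi)$.
\begin{enumerate}[\rm(a)]
\item The functions $\Psi^\pm(y,E)+C_\chi ME$ are nondecreasing, and $\int_I|\Psi^+-\Psi^-|\dd E\leq C_\chi\ell$.
\item As $\hbar\to0$, $R^\pm_y\to\Psi^\pm(y,\cdot)$ in $\mathscr D'(I)$, uniformly in $y$.
\item Suppose that $\lambda$ is non-periodic. Let $\varepsilon<\varepsilon_\chi$, and let $u,v$ be densities with $u$ supported in $(\lambda,\lambda+\varepsilon)$. Then
\[\limsup_{\hbar\to0}\iint\chi(y)v(\nu)R_y^-(\lambda+\hbar\nu)\dd\nu\dd y\leq\int\chi\Big(\int u\Psi^-\dd E+C_\chi M\varepsilon\Big)\dd y\,.\]
The reverse inequality holds for the lower limit, with $R^+$, $\Psi^+$ and $-C_\chi M\varepsilon$, when $u$ is supported in $(\lambda-\varepsilon,\lambda)$.
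\end{enumerate}
\end{proposition}

\begin{proof}
Part (a) follows from Lemma \ref{lem.wigner}, \eqref{eq.c} and Proposition \ref{prop.blocks}(iv).

For the other parts, write $n(\cA_y;E)=n(P_y;E)+\xi_{y,\hbar}(E)$. The spectral shift function $\xi_{y,\hbar}$ is bounded in $L^1(\R)$ at fixed $\ell$. It is also bounded in $L^\infty(I)$, by the proof of \eqref{eq.crude}.

(b) Expand $\varsigma$ in its Fourier series in Lemma \ref{lem.wkb}(i). The series converges in $L^2_{\rm loc}(\dd\nu)$, uniformly in the other parameters. Each term oscillates in $E$, since $\partial_ES_e>0$. So the remainder of $n(P_y;\cdot)$ tends to $c(y,\cdot)$ in $\mathscr D'(I)$.

For fixed non-real $z$, the operator $w(\varphi(P_y)-z)^{-1}w$ converges to $\bigoplus_xG_x(z)$. By \eqref{eq.krein}, the Poisson integrals of $\xi_{y,\hbar}$ converge to those of $\sum_x\xi_x$. This proves (b).

(c) We treat the upper bound, and drop the sign. If $a$ is continuous, then
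\begin{equation}\label{eq.RL}
\int\chi(y)a(y)e^{\pm i\sum_en_eS_e(y)/\hbar}\dd y\to0
\end{equation}
for integers $n_e\geq0$, not all zero, attached to one chord. Here we use a partition of unity to label the bonds. Indeed, the phase has no critical point on an open set of full measure. By \eqref{eq.RL}, the terms $\tr\varsigma$ in Lemma \ref{lem.wkb}(i) disappear after integration in $y$ and $\nu$.

It remains to average $\xi_{y,\hbar}$. Let $K=\bigoplus_xK_x$. Suppose first that $1+KG_0$ is invertible for all $y\in\operatorname{supp}\chi$. Then $1+KG(y,\omega)$ is invertible on the open unit polydisc. Indeed, $(1+\mathcal U)(1-\mathcal U)^{-1}$ has a positive definite real part. So by \eqref{eq.kernel}, a vector $\psi$ in the kernel satisfies $\Phi\psi=0$. Then $G\psi=G_0\psi$, and $\psi=0$.

Thus $\Arg(K,G(y,\omega))$ is the imaginary part of a holomorphic function on the polydisc. This function is a sum over the chords. We expand it in a power series, which converges uniformly at the points $\omega$ of Lemma \ref{lem.wkb}(ii). By \eqref{eq.RL}, only its constant term survives the integration in $y$. By \eqref{eq.krein}, the $\xi_x$ are continuous at $\lambda$, and the constant term is $-\pi\sum_x\xi_x(\lambda)$.

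Using \eqref{eq.krein} for the block, we find that for every $\zeta$ with $\Im\zeta>0$,
\[\frac1\pi\int\frac{\Im\zeta}{|\nu-\zeta|^2}\Big(\int\chi(y)\,\xi_{y,\hbar}(\lambda+\hbar\nu)\dd y\Big)\dd\nu\longrightarrow\int\chi\sum_x\xi_x(\lambda)\dd y\,.\]
The energies outside $I$ contribute $\OO(\hbar)$, by the $L^1$ bound. On the remaining range, the function of $\nu$ in parentheses is bounded. Its Poisson integrals tend to a constant, so it tends weakly to that constant. Therefore the left side of (c) converges to $\int\chi\Psi(y,\lambda)\dd y$, and (a) concludes.

In general, fix $y_1\in\operatorname{supp}\chi$. Choose a positive injective trace class operator $X$ of trace one, which is a direct sum over the walls. The entire function
\[t\mapsto\det\big(1+(K-tX)G_0\big)\]
has no zero for $\Im t>0$. Indeed, if $\psi$ is in the kernel, then $0\leq\Im\langle G_0\psi,\psi\rangle=-\Im t\,\langle XG_0\psi,G_0\psi\rangle$, whence $\psi=0$. So this function is nonzero at $y_1$ for arbitrarily small $t>0$. For such a $t$, it stays nonzero for $y$ near $y_1$.

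For these $y$, we subtract $tX$ from $K_y$ in the zoomed variables. This can only increase $R_y^-$. The previous argument and Lemma \ref{lem.wigner} apply to the new operator. The function $\Psi$ changes by at most $t$ in $L^1$. We sum over a partition of unity in $y$ and let the values of $t$ tend to zero. The lower bound is proved in the same way, by adding $tX$.
\end{proof}

\section{Spectral consequences}\label{sec.5}

\subsection{The sharp remainder}
The function $W_0$ is Lipschitz near $\lambda$, because $\lambda$ is regular. Moreover,
\[\frac1{2\pi M}\int\frac2{\pi\hbar}\sum_{\alpha\in\mathfrak B_y}S(\alpha,E)\dd y=\hbar^{-1}W_0(E)\,.\]
Proposition \ref{prop.blocks}(i) therefore reads, for $E$ near $\lambda$,
\begin{equation}\label{eq.final}
\frac1{2\pi M}\int R_y^+(E-C\hbar^2)\dd y-C\hbar\leq r_\hbar(E)\leq\frac1{2\pi M}\int R^-_y(E+C\hbar^2)\dd y+C\hbar\,.
\end{equation}
Take $\ell=1$. Proposition \ref{prop.crude} gives $|r_\hbar(E)|\leq C$ for almost every $E$ near $\lambda$. As $N_h$ is monotone and $W_0$ is continuous, this holds for every $E$ near $\lambda$. Theorem \ref{thm.main}(i) is proved.

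\subsection{End of the proof of Theorem \ref{thm.main}}
Assume that $\mathbf B\cdot\mathbf n\neq0$ almost everywhere. By part (i) and Proposition \ref{prop.weak}, $W_1$ is bounded near $\lambda$. Fix $\eta>0$, and choose $\chi$ as in \eqref{eq.bad}. We set
\[\overline\Psi{}^\pm(E)=\frac1{2\pi M}\int\chi(y)\Psi^\pm(y,E)\dd y\,.\]
Below, $C_\chi$ denotes constants that depend on $\chi$ but not on $\ell$ or $\varepsilon$.

Let $u$ be a density supported in $I$. We integrate \eqref{eq.final} against $u$ and let $\hbar\to0$. Proposition \ref{prop.weak}, \eqref{eq.bad} and Proposition \ref{prop.good}(b) give
\[\int u\overline\Psi{}^+-\eta\leq\int uW_1\leq\int u\overline\Psi{}^-+\eta\,.\]
By Proposition \ref{prop.good}(a), $\|\overline\Psi{}^+-\overline\Psi{}^-\|_{L^1(I)}\leq C_\chi/\ell$. Hence
\begin{equation}\label{eq.ident}
\Big|\int u\,(W_1-\overline\Psi{}^\pm)\Big|\leq\eta+C_\chi\|u\|_\infty\,\ell^{-1}\,.
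\end{equation}

\subsubsection{One-sided limits}
Let $u_1,u_2$ be densities supported in $(\lambda-\varepsilon,\lambda+\varepsilon)$, with the support of $u_1$ to the left of that of $u_2$. We use \eqref{eq.ident} and the monotonicity in Proposition \ref{prop.good}(a), and we let $\ell\to\infty$. This gives
\[\int u_1W_1\leq\int u_2W_1+2\eta+C_\chi\varepsilon\,.\]
So $W_1(E_1)\leq W_1(E_2)+3\eta$ for almost all $E_1<E_2$ close enough to $\lambda$. As $\eta$ is arbitrary and $W_1$ is bounded, the limits $W_1(\lambda^\pm)$ exist and $W_1(\lambda^-)\leq W_1(\lambda^+)$. This holds at every regular energy. Hence the two limits coincide outside a countable set.

\subsubsection{Pointwise asymptotics}
Suppose that $\lambda$ is non-periodic. Let $v$ be a density supported in $(\delta,2\delta)$, with $\delta>0$. Since $N_h$ is nondecreasing and $W_0$ is Lipschitz, \eqref{eq.final} gives, for small $\hbar$,
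\[r_\hbar(\lambda)\leq\frac1{2\pi M}\iint v(\nu)R_y^-(\lambda+\hbar\nu)\dd\nu\dd y+C\delta+C\hbar\,.\]
Let $u$ be a density supported in $(\lambda,\lambda+\varepsilon)$. We apply \eqref{eq.bad}, Proposition \ref{prop.good}(c) and \eqref{eq.ident}, and obtain
\[\limsup_{\hbar\to0}r_\hbar(\lambda)\leq\int uW_1+2\eta+C_\chi\varepsilon+C_\chi\|u\|_\infty\ell^{-1}+C\delta\,.\]
Now let $\delta\to0$ and $\ell\to\infty$, then $\varepsilon\to0$, and finally $\eta\to0$. We get $\limsup r_\hbar(\lambda)\leq W_1(\lambda^+)$. The same argument with $R^+$, and with densities on the left, gives $\liminf r_\hbar(\lambda)\geq W_1(\lambda^-)$. This completes the proof of Theorem \ref{thm.main}. \qed

\subsection{Proofs of the corollaries}

\begin{proof}[Proof of Corollary \ref{cor.riesz}]
The Riesz mean equals $\gamma\int_0^\lambda(\lambda-E)^{\gamma-1}N_h(E)\dd E$. We split the weight by a smooth cutoff at distance $\varepsilon$ from $\lambda$. Proposition \ref{prop.weak} applies to the part away from $\lambda$. Near $\lambda$, both $r_\hbar$ and $W_1$ are bounded, so they contribute $\OO(\varepsilon^\gamma)$. It remains to let $\varepsilon\to0$.
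\end{proof}

\begin{proof}[Proof of Corollary \ref{cor.convex}]
In both cases $(2j-1)b$ never equals $\lambda$ on $\overline\Omega$. So $\lambda$ is regular, and every bond covers its whole chord.

In flux coordinates, $\Omega$ is strictly convex. In case (b), this is because the coordinates are $C^2$-close to the identity near $\overline\Omega$. Write $\partial\Omega$ locally as a graph over a plane containing the $s$-axis. Along each parallel to this axis, the graph has at most one critical point. By Fubini's theorem, $\mathbf B\cdot\mathbf n\neq0$ almost everywhere.

Given integers $n_j\geq0$, not all zero, consider the weighted mean
\[\bar k=\frac{\sum_jn_j(\lambda-(2j-1)b)^{1/2}}{\sum_jn_j}\,,\]
where $j$ runs over the levels below $\lambda$. Then $\sum_jn_jS_j(y)$ is proportional to the length of the chord over $y$ of the image of $\Omega$ under the map
\[(y,s)\mapsto\Big(y,\int_0^s\bar k(y,s')\dd s'\Big)\,.\]
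In case (a) this map is linear. In case (b) it is $C^2$-close to a compact family of invertible linear maps, uniformly in $(n_j)$. In both cases the image is strictly convex. Its chord length is thus a strictly concave function of $y$, which has at most one critical point. There are countably many families $(n_j)$, so $\lambda$ is non-periodic.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AAHR} M.~Aafarani, K.~Abou Alfa, F.~H\'erau, and N.~Raymond. Spectral asymptotics of the Neumann Laplacian with variable magnetic field on a smooth bounded domain in three dimensions. arXiv:2306.17446.

\bibitem{BPCMM} C.~Brouder, G.~Panati, M.~Calandra, C.~Mourougane, and N.~Marzari. Exponential localization of Wannier functions in insulators. \emph{Phys. Rev. Lett.}, 98:046402, 2007.

\bibitem{CdV} Y.~Colin de Verdi\`ere. L'asymptotique de Weyl pour les bouteilles magn\'etiques. \emph{Comm. Math. Phys.}, 105:327--335, 1986.

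\bibitem{CFFH} H.~D. Cornean, S.~Fournais, R.~L. Frank, and B.~Helffer. Sharp trace asymptotics for a class of 2D-magnetic operators. \emph{Ann. Inst. Fourier}, 63:2457--2513, 2013.

\bibitem{DS} M.~Dimassi and J.~Sj\"ostrand. \emph{Spectral asymptotics in the semi-classical limit}. Cambridge University Press, 1999.

\bibitem{DG} J.~J. Duistermaat and V.~W. Guillemin. The spectrum of positive elliptic operators and periodic bicharacteristics. \emph{Invent. Math.}, 29:39--79, 1975.

\bibitem{Fr} R.~L. Frank. On the asymptotic number of edge states for magnetic Schr\"odinger operators. \emph{Proc. Lond. Math. Soc.}, 95:1--19, 2007.

\bibitem{HKRVN} B.~Helffer, Y.~Kordyukov, N.~Raymond, and S.~V\~u Ng\d{o}c. Magnetic wells in dimension three. \emph{Anal. PDE}, 9:1575--1608, 2016.

\bibitem{HM} B.~Helffer and A.~Morame. Magnetic bottles for the Neumann problem: curvature effects in the case of dimension 3 (general case). \emph{Ann. Sci. \'Ecole Norm. Sup.}, 37:105--170, 2004.

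\bibitem{HR} F.~H\'erau and N.~Raymond. Semiclassical spectral gaps of the 3D Neumann Laplacian with constant magnetic field. arXiv:2203.06048.

\bibitem{Iv80} V.~Ivrii. Second term of the spectral asymptotic expansion of the Laplace--Beltrami operator on manifolds with boundary. \emph{Funct. Anal. Appl.}, 14:98--106, 1980.

\bibitem{Iv19} V.~Ivrii. \emph{Microlocal analysis, sharp spectral asymptotics and applications, III: Magnetic Schr\"odinger operator 1}. Springer, 2019.

\bibitem{KS} T.~Kottos and U.~Smilansky. Periodic orbit theory and spectral statistics for quantum graphs. \emph{Ann. Physics}, 274:76--124, 1999.

\bibitem{Ku} H.~Kunz. Surface orbital magnetism. \emph{J. Stat. Phys.}, 76:183--207, 1994.

\bibitem{LP} K.~Lu and X.-B. Pan. Surface nucleation of superconductivity in 3-dimensions. \emph{J. Differential Equations}, 168:386--452, 2000.

\bibitem{Na} M.~Nasrallah. Energy of surface states for 3D magnetic Schr\"odinger operators. \emph{J. Geom. Anal.}, 26:1453--1522, 2016.

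\bibitem{Ol} F.~W.~J. Olver. \emph{Asymptotics and special functions}. Academic Press, 1974.

\bibitem{PST} G.~Panati, H.~Spohn, and S.~Teufel. Space-adiabatic perturbation theory. \emph{Adv. Theor. Math. Phys.}, 7:145--204, 2003.

\bibitem{SV} Yu.~Safarov and D.~Vassiliev. \emph{The asymptotic distribution of eigenvalues of partial differential operators}. American Mathematical Society, 1997.

\bibitem{Ta} H.~Tamura. Asymptotic distribution of eigenvalues for Schr\"odinger operators with magnetic fields. \emph{Nagoya Math. J.}, 105:49--69, 1987.

\bibitem{Wi} E.~P. Wigner. Lower limit for the energy derivative of the scattering phase shift. \emph{Phys. Rev.}, 98:145--147, 1955.

\bibitem{Ya} D.~R. Yafaev. \emph{Mathematical scattering theory: general theory}. American Mathematical Society, 1992.

\end{thebibliography}

\end{document}
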